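\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pMj}{p_{M_j}}
\newcommand{\connected}{$j$-cohom-connected}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Vanishing of cohomology without counting cocycles]{Vanishing of cohomology of random simplicial complexes without counting cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random simplicial complexes, random hypergraphs, hitting time, homological shadow, sprinkling}

\begin{document}

\begin{abstract}
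Consider the simplicial complex generated by the random $(k+1)$-uniform hypergraph process. For each $1\le j\le k-1$, Cooley, Del Giudice, Kang and Spr\"ussel found the exact moment at which its reduced $\FF_2$-cohomology up to dimension $j$ vanishes. We give a short, self-contained proof of their theorem, which neither enumerates cocycles nor uses coboundary expansion. Instead, a rank argument produces a higher-dimensional substitute for the giant component, after which only configurations of at most two $k$-simplices have to be examined. With one small change, the proof also applies to integral homology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The random graph becomes connected at edge probability about $\frac{\log n}{n}$~\cite{ER}. \emph{With high probability} (\emph{whp}), that is, with probability tending to $1$ as $n\to\infty$, it does so at the moment when it loses its last isolated vertex~\cite{BT}. There are two familiar ways to see this. One is a union bound over all cuts. The other is to find a giant component early in the process, and then to check that later edges attach every remaining vertex to it.

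Linial and Meshulam~\cite{LM} and Meshulam and Wallach~\cite{MW} carried the first method over to the complex $\cY_p$ with complete $(k-1)$-skeleton and random $k$-simplices, where cocycles take the place of cuts. Cooley, Del Giudice, Kang and Spr\"ussel~\cite{CDKS} developed it further for the complex generated by a random hypergraph, in which cohomological connectedness is no longer a monotone property. In this paper we prove their main theorem by the second method.

\subsection{Model}

Fix integers $k\ge2$ and $1\le j\le k-1$. An \emph{$i$-set} is an $i$-element subset of $[n]=\{1,\dots,n\}$.

\begin{definition}
Give each $(k+1)$-set an independent \emph{birth time}, uniform in $[0,1]$. For $p\in[0,1]$, the simplicial complex $\cG_p$ consists of all singletons and all non-empty subsets of the $(k+1)$-sets born by time $p$. Its members of size $i+1$ are its \emph{$i$-simplices}.
\end{definition}

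\begin{definition}
A complex $\cG$ is \emph{$\FF_2$-cohomologically $j$-connected}, or \emph{\connected}, if $H^0(\cG;\FF_2)=\FF_2$ and $H^i(\cG;\FF_2)=0$ for $1\le i\le j$.
\end{definition}

\subsection{Main result}

The following obstructions were identified in~\cite{CDKS}. We omit the braces around single vertices.

\begin{definition}
Let $0\le i\le j$. An \emph{$i$-flower} is a pair $(K,C)$, where $K$ is a $(k+1)$-set and $C\subset K$ is an $i$-set. Its \emph{petals} are the sets $C\cup w$ with $w\in K\setminus C$. Its \emph{rivals} are the $(k+1)$-sets other than $K$ that contain a petal. The flower is \emph{isolated} at time $p$ if $\cG_p$ contains $K$ but no rival.

A \emph{copy of $M_j$} in $\cG_p$ is an isolated $j$-flower together with a $j$-cycle of $\cG_p$ that contains exactly one of its petals. Here a \emph{$j$-cycle of $\cG_p$} is a family of $j$-simplices that covers each $j$-set an even number of times.
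\end{definition}

Let $\pMj$ be the supremum of all $p$ for which $\cG_p$ contains a copy of $M_j$.

\begin{thm}[{\cite[Theorem~1.11]{CDKS}}]\label{thm:main}
Let $\omega=\omega(n)\to\infty$ and put
\[
p_\pm:=\frac{(j+1)\log n+\log\log n\pm\omega}{(k-j+1)n^{k-j}}\,(k-j)!.
\]
Then whp all of the following hold.
\begin{enumerate}
\item $p_-<\pMj<p_+$.
\item There is no $p<\pMj$ for which $\cG_p$ is \connected.
\item $\cG_p$ is \connected\ for every $p\ge\pMj$.
\end{enumerate}
\end{thm}

Our proof needs only linear algebra and the inequalities of Markov, Chebyshev and Chernoff.

\subsection{Related work}

The case $k=2$ was first treated by Cooley, Haxell, Kang and Spr\"ussel~\cite{CHKS}, and Theorem~\ref{thm:main} was later extended to non-uniform hypergraphs and other coefficient groups in~\cite{CDKS2}. Both~\cite{CDKS} and~\cite{CDKS2} prove~(iii) by counting the possible supports of cocycles of every size. For $\cY_p$, hitting time results over $\FF_2$ are due to Kahle and Pittel~\cite{KP} for $k=2$ and to~\cite{CDKS} in general. Over $\ZZ$ they are due to {\L}uczak and Peled~\cite{LuP} for $k=2$ and to Newman and Paquette~\cite{NP}, who also count cocycles, in general.

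Our method is closest to those of Hoffman, Kahle and Paquette~\cite{HKP} and of {\L}uczak and Peled~\cite{LuP}. They observe that, since a Betti number cannot drop too often, the \emph{shadow} of $\cY_p$ (see~\cite{LiP}) soon becomes dense. For $k=2$, {\L}uczak and Peled go on to prove density at every vertex, using cones, a count of exceptional edge sets and large components in links. Our main new step is to apply the rank argument again at each face, by induction on the size of the face (Lemma~\ref{lem:dense}). This works in all dimensions at once. The way we expose simplices in that step comes from the sampling lemma of Karger, Klein and Tarjan~\cite{KKT}; see~\cite{Karger} for matroids.

From~\cite{CDKS} we keep the idea of covering the subcritical range by long-lived flowers, the observation that no obstruction is born late, and the parity argument in Lemma~\ref{lem:flower}. We prove all of these in the form we need.

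\subsection{Paper overview}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:outline} explains the strategy. Sections~\ref{sec:sub} and~\ref{sec:super} treat the subcritical and supercritical regimes, and Section~\ref{sec:proof} combines them. In Section~\ref{sec:remarks} we compare the proof with the original one and record two by-products.

\section{Preliminaries}\label{sec:prelim}

\subsection{Birth times}

Throughout, $n$ is large and implicit constants depend only on $k$. A flower $(K,C)$ is isolated during a half-open, possibly empty, interval of time, from the birth of $K$ until the first birth of a rival. An $(i+1)$-set lies in $\binom{n-i-1}{k-i}$ sets of size $k+1$, and two distinct $(i+1)$-sets lie together in $O(n^{k-i-1})$ of them. Hence the number of rivals of an $i$-flower is
\begin{equation}\label{eq:N}
N_i=\bigl(1+O(1/n)\bigr)\frac{(k-i+1)n^{k-i}}{(k-i)!}.
\end{equation}
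We write $N:=N_j$, and $m:=k-j+1$ for the number of petals of a $j$-flower. With $L:=\sqrt{\log n}$, we single out the two times
\[
q:=\frac{L}{n^{k-j}}\qquad\text{and}\qquad
\bar p:=\frac{(j+1)\log n+\frac12\log L}{N}.
\]
Note that $q=o(\bar p)$.

\subsection{Homology and cohomology}\label{sec:homology}

An \emph{$i$-chain} is a formal sum over $\FF_2$ of $(i+1)$-sets, which need not be simplices of $\cG_p$. The \emph{boundary} is the linear map given by $\partial A=\sum_{x\in A}(A\setminus x)$, and a \emph{cycle} is a chain with boundary zero. In particular, a $0$-cycle is a sum of an even number of vertices. The full simplex on $[n]$ is acyclic, so every $i$-cycle is a sum of boundaries of $(i+2)$-sets. Homology and cohomology over a field are dual. Thus $\cG_p$ is \connected\ if and only if, for $0\le i\le j$, every $i$-cycle of $\cG_p$ is a sum of boundaries of $(i+1)$-simplices of $\cG_p$.

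For $x\in A$ and $v\notin A$, put $A^{x\to v}:=(A\setminus x)\cup v$. Expanding $\partial\partial(A\cup v)=0$ gives the \emph{cone identity}
\begin{equation}\label{eq:cone}
\partial A=\sum_{x\in A}\partial A^{x\to v}.
\end{equation}

Suppose that the $i$-flower $(K,C)$ is isolated. An $(i+1)$-simplex that contains a petal must lie in $K$, and so contains exactly two petals. The indicator function of the petals is therefore an $i$-cocycle. Coboundaries sum to zero over every cycle, so a copy of $M_j$ forces $H^j(\cG_p;\FF_2)\ne0$.

\section{Intuition and outline of the proof}\label{sec:outline}

At every time up to $q$, apart from the very beginning, there is some $i\le j$ for which the number of isolated $i$-flowers far exceeds the dimension of the space of $i$-coboundaries. Then their cocycles cannot all be trivial. From time $q$ onwards a single isolated $j$-flower is enough, because it extends to a copy of $M_j$.

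For the supercritical regime, think first of a graph in which one component $U$ contains almost all vertices. For any vertex $x$, the homology class of $\partial\{x,v\}$ is the same for all $v\in U$. This class is zero precisely when $x\in U$, and a single edge from $x$ to $U$ kills it.

We show that $\cG_q$ behaves in the same way. For \emph{every} $(j+1)$-set $\sigma$, the class of $\partial(\sigma\cup v)$ modulo the boundaries of $\cG_q$ is the same for almost all $v$, and these classes determine the class of every $j$-cycle. We call $\sigma$ \emph{live} as long as its class is non-zero. Almost any $k$-simplex containing $\sigma$ kills the class. As a result, from time $\bar p$ onwards no $m+1$ live sets are close together, and the only live $j$-simplices are petals of isolated flowers.

\section{Subcritical regime}\label{sec:sub}

\subsection{Counting obstructions}

One second moment calculation will serve for all time intervals.

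\begin{lem}\label{lem:count}
Let $0\le i\le j$ and $0<a\le b=O(n^{i-k}\log n)$. Let $X$ be the number of $i$-flowers that are isolated throughout $[a,b]$. Then $\EE X=\Theta(n^{k+1}ae^{-N_ib})$. If $\EE X\to\infty$, then whp $X\ge\EE X/2$.
\end{lem}

\begin{proof}
Each of the $\binom{n}{k+1}\binom{k+1}{i}$ flowers is counted with probability $a(1-b)^{N_i}$, and $N_ib^2=o(1)$. This gives the expectation.

Pairs of flowers $(K,C),(K',C')$ with $K=K'$ contribute $O(\EE X)$ to $\EE X^2$. If $K\ne K'$, then both flowers can be counted only if neither of $K,K'$ is a rival of the other flower. In that case they share no petal, so they share $O(n^{k-i-1})$ rivals. Both are then counted with probability
\[
a^2(1-b)^{2N_i-O(n^{k-i-1})}=(1+o(1))\bigl(a(1-b)^{N_i}\bigr)^2.
\]
Hence $\EE X^2\le O(\EE X)+(1+o(1))(\EE X)^2$, and Chebyshev's inequality applies.
\end{proof}

\subsection{Covering the intervals}

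\begin{lem}\label{lem:early}
Whp there is no $p\le q$ for which $\cG_p$ is \connected.
\end{lem}

\begin{proof}
At time $Ln^{-k-1}$ the expected number of $k$-simplices is at most $L$, so whp some vertex remains isolated until then. The rest of $[0,q]$ is covered by the intervals
\[
[Ln^{i-k-1},\,n^{i-k}]\quad\text{and}\quad[n^{i-k},\,Ln^{i-k}],\qquad 0\le i\le j.
\]
For these, Lemma~\ref{lem:count} gives $\EE X=\Theta(Ln^i)$ and $\EE X=n^{i+1-o(1)}$ respectively. In both cases $\EE X/n^i\to\infty$. So whp more than $n^i$ of the $i$-flowers, with pairwise different sets $K$, are isolated throughout the interval. At each time $p$ in the interval, their cocycles have disjoint supports and are thus linearly independent. For $i=0$ this gives $\dim H^0(\cG_p;\FF_2)\ge2$. For $i\ge1$ it gives $H^i(\cG_p;\FF_2)\ne0$, because the space of $i$-coboundaries has dimension at most $\binom ni\le n^i$.
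\end{proof}

Let $p^*$ be the supremum of the times at which some $j$-flower is isolated. Since the intervals of isolation are half-open, no $j$-flower is isolated at any time $p\ge p^*$.

\begin{lem}\label{lem:late}
Whp the following hold.
\begin{enumerate}
\item $p^*>\bar p$, and at every time in $[q,p^*)$ some $j$-flower is isolated.
\item $p_-<p^*<p_+$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $i=j$ and $[a,b]=[q,\bar p]$, Lemma~\ref{lem:count} gives $\EE X=\Theta(\sqrt L)$. So whp some $j$-flower is isolated throughout $[q,\bar p]$, and in particular $p^*>\bar p$. The expected number of $j$-flowers that first become isolated after time $\bar p$ is
\[
O(n^{k+1})\int_{\bar p}^1(1-t)^N\,dt=O\bigl(n^{k+1}e^{-N\bar p}/N\bigr)=O(1/\sqrt L).
\]
Thus whp there is none, and then a flower whose isolation ends at $p^*$ is isolated throughout $[\bar p,p^*)$.

(ii) We may assume that $\omega\le\log\log n$. For $a=b=p_\pm$, Lemma~\ref{lem:count} and~\eqref{eq:N} give $\EE X=\Theta(e^{\mp\omega})$. So whp there is an isolated $j$-flower at time $p_-$ and none at time $p_+$. As $p_+>q$, part~(i) yields $p_-<p^*\le p_+$. Equality has probability zero, because $p^*$ is a birth time.
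\end{proof}

\section{Supercritical regime}\label{sec:super}

\subsection{A substitute for the giant component}

\begin{definition}
Let $B_p$ be the span of the boundaries of the $(j+1)$-simplices of $\cG_p$. A $(j+2)$-set $A$ is \emph{filled} at time $p$ if $\partial A\in B_p$, and \emph{unfilled} otherwise.
\end{definition}

The filled sets form the shadow mentioned in the introduction. A filled set stays filled. It need not be a simplex, but all its $(j+1)$-subsets are.

\begin{lem}\label{lem:dense}
There is a constant $\gamma$ such that whp every $j$-set lies in at most $\gamma n^2/L$ sets that are unfilled at time $q$.
\end{lem}

\begin{proof}
Put $\eta:=q/(j+1)$. We prove the following by induction on $i=0,\dots,j$:
\begin{quote}
whp every $i$-set lies in $O(n^{j+2-i}/L)$ sets that are unfilled at time $(i+1)\eta$.
\end{quote}
Condition on $\cG_{i\eta}$, assuming if $i\ge1$ that it satisfies the statement for $i-1$. Fix an $i$-set $C$.

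\smallskip
\emph{Step 1: almost all sets containing $C$ have their boundaries in a small space.}
Consider pairs $(A,v)$, where $A\supseteq C$ is a $(j+2)$-set and $v\in[n]$. Call the pair \emph{bad} if $v\in A$, or if $A^{x\to v}$ is unfilled at time $i\eta$ for some $x\in C$. There are $O(n^{j+2-i})$ pairs of the first kind. For the second kind, which requires $i\ge1$, fix $x\in C$. The unfilled set $A^{x\to v}$ contains $C\setminus x$, so by induction there are $O(n^{j+3-i}/L)$ possibilities for it. Each of them arises from at most $j+2$ pairs.

By averaging, we can fix a vertex $v$ that lies in $O(n^{j+2-i}/L)$ bad pairs. Let $\cA$ be the family of those $A$ for which $(A,v)$ is not bad. It suffices to bound the number of members of $\cA$ that stay unfilled. By~\eqref{eq:cone}, every $A\in\cA$ satisfies
\begin{equation}\label{eq:small}
\partial A\equiv\sum_{x\in A\setminus C}\partial A^{x\to v}\pmod{B_{i\eta}}.
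\end{equation}
All sets on the right contain $C\cup v$, and there are at most $r:=n^{j+1-i}$ such $(j+2)$-sets. So modulo $B_{i\eta}$, the boundaries of the members of $\cA$ span a space of dimension at most $r$.

\smallskip
\emph{Step 2: sprinkling.}
Start with $B:=B_{i\eta}$. As long as some untested $(k+1)$-set $K$ contains a set $A\in\cA$ with $\partial A\notin B$, we \emph{test} the first such $K$, that is, we reveal whether it is born by time $(i+1)\eta$. If it is, the test \emph{succeeds} and we replace $B$ by the span of $B$ and $\partial A$. At all times $B\subseteq B_{(i+1)\eta}$.

By Step~1, at most $r$ tests succeed. A tested set is not in $\cG_{i\eta}$, because $\partial A\notin B_{i\eta}$. Hence each test succeeds with probability $\eta/(1-i\eta)\ge\eta$, whatever the earlier outcomes. Put $T:=\lceil 2r/\eta\rceil$. The Chernoff bound $\Pr(Y\le\EE Y/2)\le e^{-\EE Y/8}$ for binomial $Y$~\cite[Theorem~2.1]{JLR} shows that we make $T$ or more tests with probability at most
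\[
\Pr\bigl(\mathrm{Bi}(T,\eta)\le r\bigr)\le e^{-r/4}\le e^{-n/4}.
\]
By a union bound, whp we make fewer than $T$ tests for each of the $\binom ni$ choices of $C$.

If $A\in\cA$ is unfilled at time $(i+1)\eta$, then all $\binom{n-j-2}{k-j-1}$ sets $K\supseteq A$ have been tested. Each $K$ contains $O(1)$ sets $A$. So the number of such $A$ is $O(T/n^{k-j-1})=O(n^{j+2-i}/L)$, which completes the induction.
\end{proof}

Let $\cE$ be the event in Lemma~\ref{lem:dense}. It depends only on $\cG_q$.

\begin{lem}\label{lem:giant}
Suppose that $\cE$ holds. To every $(j+1)$-set $\sigma$ we can assign a $j$-cycle $h(\sigma)$ and a set $U_\sigma\subseteq[n]\setminus\sigma$ of $n-O(n/L)$ vertices, both determined by $\cG_q$, such that
\begin{enumerate}
\item $\sigma^{x\to v}\in\cG_q$ for all $x\in\sigma$ and $v\in U_\sigma$;
\item $\partial(\sigma\cup v)\equiv h(\sigma)\pmod{B_q}$ for all $v\in U_\sigma$;
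\item $z\equiv\sum_{\sigma\in z}h(\sigma)\pmod{B_q}$ for every $j$-cycle $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Call distinct vertices $u,v\notin\sigma$ \emph{partners} if $(\sigma\setminus x)\cup\{u,v\}$ is filled at time $q$ for every $x\in\sigma$. By $\cE$, all but $O(n^2/L)$ pairs are partners. Let $u$ be the first vertex with the largest number of partners, let $U_\sigma$ be the set of its $n-O(n/L)$ partners, and put $h(\sigma):=\partial(\sigma\cup u)$.

Statement~(i) holds because $\sigma^{x\to v}$ lies in a filled set. Statement~(ii) is~\eqref{eq:cone} for $A=\sigma\cup u$. By linearity it suffices to prove~(iii) for $z=\partial A$, where $A$ is a $(j+2)$-set. Choose a vertex $v$ that lies in $U_{A\setminus x}$ for all $x\in A$. Then~\eqref{eq:cone} and~(ii) give $\partial A\equiv\sum_{x\in A}h(A\setminus x)$.
\end{proof}

\subsection{Live sets}

\begin{definition}
Suppose that $\cE$ holds and that $p\ge q$. A $(j+1)$-set $\sigma$ is \emph{live} at time $p$ if $h(\sigma)\notin B_p$.
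\end{definition}

Parts~(ii) and~(iii) of Lemma~\ref{lem:giant} give, respectively, the following two properties.
\begin{itemize}
\item[(L1)] If $\sigma$ is live at time $p$, then $\sigma\cup v\notin\cG_p$ for all $v\in U_\sigma$.
\item[(L2)] No $(j+1)$-simplex of $\cG_p$ contains exactly one set that is live at time $p$.
\end{itemize}

\begin{lem}\label{lem:sparse}
Whp $\cE$ holds and the following is true for all $p\ge\bar p$. If $K,K'$ are $k$-simplices of $\cG_p$, possibly equal, with $|K\cap K'|\ge j+1$, then $K\cup K'$ contains at most $m$ sets that are live at time $p$.
\end{lem}

\begin{proof}
Suppose that $\cE$ holds and the statement fails at time $p$. Choose $t\in\{\bar p,2\bar p,4\bar p,\dots\}$ with $t\le p<2t$. Then $K$ and $K'$ are born by time $2t$. By~(L1), there are distinct $(j+1)$-sets $\sigma_0,\dots,\sigma_m\subseteq K\cup K'$ such that none of the sets
\begin{equation}\label{eq:absent}
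\sigma_s\cup R,\qquad 0\le s\le m,\quad R\subseteq U_{\sigma_s}\setminus(K\cup K'),\quad |R|=k-j,
\end{equation}
is born by time $t$. These sets differ from each other and from $K$ and $K'$. By~\eqref{eq:N}, there are $(1+o(1))\frac{m+1}{m}N$ of them.

Fix $t,K,K',\sigma_0,\dots,\sigma_m$. Condition on a complex $\cG_q$ satisfying $\cE$ and on the birth times of $K$ and $K'$. This determines the sets~\eqref{eq:absent}. Independently, each of them is unborn at time $t$ with probability at most $\frac{1-t}{1-q}\le e^{-(t-q)}$. Since $q=o(t)$ and $Nt\ge(j+1)\log n$, they are all unborn with probability at most
\[
e^{-(1+\frac1{2m})Nt}\le n^{-j-1}e^{-Nt/(2m)}.
\]
The expected number of pairs $K,K'$ with $|K\cap K'|\ge j+1$ that are born by time $2t$ is
\[
O\bigl(n^{k+1}t\,(1+n^{k-j}t)\bigr)=O\bigl(n^{j+1}(Nt)^2\bigr),
\]
and each pair allows $O(1)$ choices of $\sigma_0,\dots,\sigma_m$. So the failure probability for a given $t$ is $O\bigl((Nt)^2e^{-Nt/(2m)}\bigr)=O(1/(Nt))$. Summing over $t$ gives $O(1/(N\bar p))=o(1)$.
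\end{proof}

The last step is deterministic. Its first half follows~\cite[Lemma~3.1]{CDKS}.

\begin{lem}\label{lem:flower}
Assume the conclusion of Lemma~\ref{lem:sparse} and let $p\ge\bar p$. If a $k$-simplex $K$ of $\cG_p$ contains a live set, then the live subsets of $K$ are precisely the petals of an isolated $j$-flower $(K,C)$.
\end{lem}

\begin{proof}
Let $\sigma\subset K$ be live. For each $w\in K\setminus\sigma$, property~(L2) gives a second live set in $\sigma\cup w$, say $\sigma_w=\sigma^{x_w\to w}$. Together with $\sigma$, these are $m$ distinct live sets, so $K$ contains no others. If $x_w\ne x_{w'}$ for some $w,w'$, then $x_w$ lies in both $\sigma$ and $\sigma_{w'}$. In that case $\sigma_w$ is the only live subset of $\sigma_w\cup w'$, contrary to~(L2). So all $x_w$ equal one vertex $x$, and the live subsets of $K$ are the petals of $(K,\sigma\setminus x)$.

Suppose that $\cG_p$ contains a rival $K'$ of this flower. Take a petal $\tau\subset K'$ and a vertex $w\in K'\setminus K$. By~(L2), $\tau\cup w$ has a live subset containing $w$. Then $K\cup K'$ contains $m+1$ live sets, a contradiction.
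\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whp the conclusions of Lemmas~\ref{lem:early}, \ref{lem:late} and~\ref{lem:sparse} all hold. Assume that they do.

Let $p\ge q$ and let $\sigma$ be a petal of an isolated $j$-flower $(K,C)$. Pick $v\in U_\sigma\setminus K$. By Lemma~\ref{lem:giant}(i), $\partial(\sigma\cup v)$ is a $j$-cycle of $\cG_p$, and $\sigma$ is the only petal in it. So from time $q$ onwards, every isolated $j$-flower extends to a copy of $M_j$. By Lemma~\ref{lem:late}(i), $\cG_p$ contains a copy of $M_j$ for every $p\in[q,p^*)$, and it contains none for $p\ge p^*$. Thus $\pMj=p^*$, and statement~(i) is Lemma~\ref{lem:late}(ii). Moreover, $H^j(\cG_p;\FF_2)\ne0$ for all $p\in[q,\pMj)$. Together with Lemma~\ref{lem:early}, this proves~(ii).

For~(iii), let $p\ge p^*$, so that $p>\bar p$. We check the criterion of Section~\ref{sec:homology}. No $j$-flower is isolated, so by Lemma~\ref{lem:flower} no $j$-simplex of $\cG_p$ is live. By Lemma~\ref{lem:giant}(iii), every $j$-cycle of $\cG_p$ therefore lies in $B_p$.

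For $0\le i<j$, it is enough to write the boundary of each $(i+2)$-set $A$ as a sum of boundaries of simplices. If $i=j-1$, then~\eqref{eq:cone} with $v\in U_A$ does this, by Lemma~\ref{lem:giant}(i). If $i\le j-2$, then $A$ is itself a simplex, because the same statement shows that $\cG_q$ contains every $j$-set. Hence $\cG_p$ is \connected.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Comparison of proof methods}

In the supercritical regime, the proof in~\cite{CDKS} shows that a minimal cocycle has traversable support, and then counts small and large supports separately. The large ones require a search process and the coboundary expansion inequality of~\cite{MW}. A further argument prevents cohomology from reappearing later. None of these steps occurs here. Lemma~\ref{lem:dense} reduces the problem to configurations of at most two $k$-simplices, and one first moment bound excludes these at all times $p\ge\bar p$.

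In the subcritical regime,~\cite{CDKS} needs a second moment calculation for flowers with a cycle attached, followed by a survival argument. A comparison of the dimensions of the cochain spaces is considered in~\cite[Section~7.1]{CDKS}, but it covers only some $j$ and $p$. Comparing flowers with coboundaries, as in Lemma~\ref{lem:early}, works for all $j$. Finally, Lemma~\ref{lem:giant}(i) supplies both the cycles in the copies of $M_j$ and the vanishing in dimensions below $j$, so we do not need the connectedness threshold for random hypergraphs.

\subsection{Integer coefficients}

Statement~(iii) also holds for reduced integral homology. Orient all sets, read `span' as `generated subgroup', and orient $\sigma\cup v$ by placing $v$ first. Then~\eqref{eq:cone} and~\eqref{eq:small} hold with signs, and Lemma~\ref{lem:giant}(iii) reads $z\equiv\sum z_\sigma h(\sigma)$ for $z=\sum z_\sigma\sigma$. The only step that needs a field is the bound on the number of successful tests in Lemma~\ref{lem:dense}. We replace it by a determinant bound of the kind used in~\cite{HKP,LuP,NP}.

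The coefficients on the right of~\eqref{eq:small} form a vector $y_A\in\ZZ^r$ of length at most $\sqrt{j+2}$. At each success, $y_A$ lies outside the lattice generated by the vectors from earlier successes. If adding $y_A$ raises the rank, which happens at most $r$ times, then the covolume of the lattice in its real span is multiplied by at most $\sqrt{j+2}$. Otherwise it is divided by at least $2$. The covolume starts at $1$ and its square is always a positive integer. So there are at most $r+\frac r2\log_2(j+2)$ successes, and it suffices to enlarge $T$ by a constant factor.

For $j=k-1$, this reproves the hitting time theorem for $H_{k-1}(\cY_p;\ZZ)$ from~\cite{LuP,NP}. Indeed, whp the last $k$-set is covered by a $k$-simplex at time $(1+o(1))\frac{k\log n}{n}$ (see~\cite{MW}), which is later than $p_{M_{k-1}}$. Before that moment $H_{k-1}(\cY_p;\ZZ)\neq0$, and from that moment on $\cY_p=\cG_p$.

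\subsection{The critical window}

The limit law~\cite[Theorem~1.13]{CDKS} follows from the same lemmas. Define $p$ as $p_+$ with $\omega$ replaced by a sequence tending to $c\in\mathbb R$, and let $X$ count the $j$-flowers isolated at time $p$. Then
\[
\EE X=\binom n{k+1}\binom{k+1}{j}p(1-p)^N\longrightarrow\lambda:=\frac{(j+1)e^{-c}}{m^2j!}.
\]
As in Lemma~\ref{lem:count}, tuples of $s$ flowers with different sets $K$ contribute $(1+o(1))\lambda^s$ to the $s$-th factorial moment. If $s$ distinct isolated flowers use only $s'<s$ sets $K$, then they have at least $s'm+1$ petals, so such tuples contribute $O(e^{-Np/m})=o(1)$. Hence $X$ is asymptotically Poisson with mean $\lambda$, and whp the isolated flowers have different sets $K$.

We claim that whp $\dim H^j(\cG_p;\FF_2)=X$. Evaluating the cocycles of the isolated flowers on cycles gives a linear map $H_j(\cG_p;\FF_2)\to\FF_2^X$. It is surjective: for a petal $\sigma$ and a vertex $v\in U_\sigma$ outside all isolated flowers, the cycle $\partial(\sigma\cup v)$ maps to the unit vector of the flower of $\sigma$. For injectivity, note that by Lemma~\ref{lem:flower} the live $j$-simplices split into petal sets of isolated flowers $(K,C)$. Lemma~\ref{lem:giant}(iii), applied to $\partial(C\cup\{w,w'\})$, shows that $h$ is constant modulo $B_p$ on each of these sets. By the same statement, a cycle of $\cG_p$ that contains an even number of petals from each of them lies in $B_p$.

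\end{document}
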